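# On multi-prime sequences and the ground state energy of the Bernasconi model

Claude

*Autonomous unpublished manuscript*

*The ground state energy $E(N)$ of the periodic Bernasconi model is the least sum of squared off-peak autocorrelations of a $\pm1$ sequence of length $N$. Mertens and Bessenrodt conjectured that $E(N)=O(N)$ and constructed low-energy sequences for products of two primes. We give an explicit construction for any number of distinct primes in an interval $[p,p+\Delta]$, $\Delta\le p$, with energy at most $4\Delta^2N^2/p^3+10N$. For three primes with bounded gaps this is the optimal order $N$, where earlier constructions give $N^{5/3}$. We also find the least energy among all Jacobi sequences, asymptotically for two primes and up to a constant factor for three primes of comparable size.*

## 1 Introduction

Binary sequences with small autocorrelations are needed in radar and communications. They also appear in statistical mechanics as the ground states of an Ising model without quenched disorder [1]. For $s=(s_0,\dots,s_{N-1})$ with $s_i=\pm1$ and indices modulo $N$, the periodic version of this model is

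$$
H(s)=\sum_{g\ne0}C_g(s)^2,\qquad C_g(s)=\sum_i s_is_{i+g}. \tag{1}
$$

We write $E(N)$ for the minimum of $H$. If $N$ is odd, every $C_g$ is odd, so $E(N)\ge N-1$.

Mertens and Bessenrodt [2] conjectured that $E(N)=O(N)$. This is known for a few families, surveyed in [2, 3]:

- primes, the numbers $2^j-1$, products of two close primes, and four times any of these;
- the numbers $q-1$, with $q$ an odd prime power [4];
- twice certain primes [5].

Two recent results concern general $N$. The circulant Hadamard conjecture has been proved [6], so $E(N)>0$ for $N>4$. The best aperiodic merit factor tends to infinity [7]. Since $C_g$ is a sum of two aperiodic correlations, this gives $E(N)=o(N^2)$, but it does not save a power of $N$.

Let $N$ be a product of $k$ distinct odd primes. A *Jacobi sequence* is a binary sequence that agrees with the Jacobi symbol at the positions coprime to $N$. For $k=2$, the *two-prime sequence* of [2] fills the remaining positions as in the twin-prime difference sets [8]. For larger $k$, Jacobi sequences have been studied in [9, 10] with the aperiodic merit factor as the aim. The best earlier power savings that we know for $k\geq3$ come from multiplying Legendre and two-prime sequences of coprime lengths. The quantity $N^2+H$ is multiplicative under this operation, so a factor of odd length $n$ costs an energy of order at least $N^2/n$.

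We construct Jacobi sequences that avoid this loss (Table 1). For $k=3$ they confirm the conjecture $E(N)=O(N)$ on a new infinite set of lengths. The conjecture for general $N$ remains open.

| Number of primes | Products of known sequences | This paper |
|---|---|---|
| $3$ | $N^{5/3}$ | $N$ |
| $4$ | $N^{3/2}$ | $N^{5/4}$ |
| $k\ge3$ odd | $N^{2-1/k}$ | $N^{2-3/k}$ |
| $k\ge4$ even | $N^{2-2/k}$ | $N^{2-3/k}$ |

*Table 1: Order of the energy when $N$ is a product of $k$ primes with bounded gaps.*

The pattern of our construction goes back to the Kronecker products of conference matrices of Goldberg [11] and Turyn [12]. There all factors have the same order, and the underlying group is not cyclic. What we add is the use of distinct primes, the estimate of the resulting energy, and lower bounds for arbitrary Jacobi sequences.

Section 2 expresses the energy through the Fourier transform. Section 3 contains the construction. Section 4 minimizes the energy over all Jacobi sequences, which was done in [2] by enumeration for $N<100$. Section 5 collects the results. Constants in $O(\cdot)$ are absolute unless stated otherwise.

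## 2 Correlations and Fourier transforms

Let $N=p_1\cdots p_k$ with odd primes $p=p_1<\dots<p_k$ and $k\ge2$. We identify $\mathbb Z_N$ with $G=\mathbb Z_{p_1}\times\dots\times\mathbb Z_{p_k}$. For a real function $f$ on $G$, define $C_g(f)$ and $H(f)$ by (1), and put

$$
\hat f(\xi)=\sum_{x\in G}f(x)\exp\Big(-2\pi i\sum_m \xi_mx_m/p_m\Big).
$$

The transform of $g\mapsto C_g(f)$ is $|\hat f|^2$. Parseval's identity therefore gives

$$
D(f):=\frac1N\sum_\xi\big(|\hat f(\xi)|^2-N\big)^2=H(f)+\big(C_0(f)-N\big)^2. \tag{2}
$$

In particular $D=H$ for binary sequences.

Suppose that $u$ is obtained from a binary sequence $s$ by replacing $s(0)$ with $0$. Then $H(u)=D(u)-1$ and

$$
C_g(s)=C_g(u)+s(0)\big(u(g)+u(-g)\big)\qquad(g\ne0). \tag{3}
$$

By the triangle inequality,

$$
\sqrt{D(u)}-3\sqrt N\ \le\ \sqrt{H(s)}\ \le\ \sqrt{D(u)}+2\sqrt N . \tag{4}
$$

On $\mathbb Z_{p_m}$ we use the constant $1$, the indicator $\delta$ of zero, and the quadratic character $\chi_m$. Their transforms are

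$$
\hat 1=p_m\delta,\qquad \hat\delta=1,\qquad \hat\chi_m=\gamma_m\sqrt{p_m}\,\chi_m,\qquad \gamma_m^2=\chi_m(-1), \tag{5}
$$

the last being the quadratic Gauss sum. The Jacobi symbol $\psi(x)=\prod_m\chi_m(x_m)$ thus satisfies $\hat\psi=\gamma\sqrt N\psi$ with $\gamma^2=\psi(-1)$.

Finally, let $\|f\|^2$ be the mean of $f^2$, and let $L_mf$ be the average of $f$ over the coordinate $x_m$. If $s$ is binary and a set $\Omega$ contains a fraction $\mu$ of all frequencies, then (2) and the Cauchy–Schwarz inequality give

$$
\Big|N^{-2}\sum_{\xi\in\Omega}|\hat s(\xi)|^2-\mu\Big|\le \frac{\sqrt{\mu H(s)}}N.
$$

Taking $\Omega=\{\xi_m=0\}$, and $\Omega=\{\xi_m=\xi_n=0\}$ for $m\ne n$, we get

$$
\Big|\|L_ms\|^2-\frac1{p_m}\Big|\le\frac1N\sqrt{\frac{H(s)}{p_m}},\qquad
\Big|\|L_mL_ns\|^2-\frac1{p_mp_n}\Big|\le\frac1N\sqrt{\frac{H(s)}{p_mp_n}}. \tag{6}
$$

## 3 Multi-prime sequences

The Jacobi symbol vanishes on the hyperplanes $x_m=0$, and its transform vanishes on the hyperplanes $\xi_m=0$. We fill the first set of holes with functions whose transforms fill the second.

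### 3.1 Tilings of a ring

Place the sites $1,\dots,k$ on a ring, so that $k+1=1$. A *tiling* $t$ covers each site exactly once by *monomers* $\{m\}$ and ordered *dimers* $(m,m+1)$. To each tiling we attach the function

$$
u_t(x)=\prod_{\{m\}\in t}\chi_m(x_m)\prod_{(m,m+1)\in t}\delta(x_{m+1}). \tag{7}
$$

It does not depend on the first coordinate of any dimer. By (5),

$$
\hat u_t(\xi)=\prod_{\{m\}\in t}\gamma_m\sqrt{p_m}\,\chi_m(\xi_m)\prod_{(m,m+1)\in t}p_m\,\delta(\xi_m). \tag{8}
$$

*Every $x\neq0$ lies in the support of exactly one $u_t$.* To see this, choose a site $n$ with $x_n\ne0$. If $u_t(x)\ne0$, then $t$ does not contain the dimer $(n-1,n)$. Cut the ring at this point and visit the sites in the order $n-1,n-2,\dots$, ending with $n$. Let $m$ be the first site not yet covered. If $x_m\ne0$, it must be a monomer. If $x_m=0$, it must be covered by $(m-1,m)$. The second case cannot occur at $m=n$, so no tile crosses the cut. The procedure therefore produces exactly one tiling, and $u_t(x)=\pm1$ for this tiling.

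The support conditions in (8) are the mirror image of those in (7). Hence *every $\xi\ne0$ lies in the support of exactly one $\hat u_t$*. On that support,

$$
|\hat u_t(\xi)|^2=N\rho_t,\qquad \rho_t=\prod_{(m,m+1)\in t}\frac{p_m}{p_{m+1}}. \tag{9}
$$

Only tilings without monomers contribute at $x=0$ or at $\xi=0$. There are none for odd $k$ and two for even $k$. For even $k$, put $\varepsilon_t=-1$ for the monomer-free tiling that contains $(k,1)$. Put $\varepsilon_t=+1$ in all other cases. Then

$$
u=\sum_t\varepsilon_tu_t \tag{10}
$$

vanishes at the origin and equals $\pm1$ elsewhere. The *multi-prime sequence* $s$ is obtained from $u$ by setting $s(0)=1$.

The tiling by monomers alone gives $u_t=\psi$, so $s$ is a Jacobi sequence. For $k=2$ it is the two-prime sequence of [2].

### 3.2 The energy

Let $\Delta=p_k-p_1$ and assume $\Delta\le p$. For $\xi\ne0$ let $t$ be the tiling that belongs to $\xi$. Any product of distinct ratios $p_m/p_{m+1}$ with $m<k$ lies in $[p/p_k,1]$. We distinguish two cases.

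If $t$ contains $(k,1)$, then $1\le\rho_t\le p_k/p$, so $(\rho_t-1)^2\le\Delta^2/p^2$. This case requires $\xi_k=0$ and so occurs for at most $N/p$ frequencies.

Otherwise $0\le1-\rho_t\le\Delta/p$. We also have

$$
1-\rho_t\le\sum_{(m,m+1)\in t}\Big(1-\frac{p_m}{p_{m+1}}\Big)\le\sum_{m<k}\delta(\xi_m)\,\frac{p_{m+1}-p_m}{p}.
$$

The sum of the right-hand side over all $\xi$ is at most $N\Delta/p^2$.

In each case the sum of $(\rho_t-1)^2$ over the frequencies concerned is thus at most $N\Delta^2/p^3$.

It remains to consider $\xi=0$. For odd $k$ we have $\hat u(0)=0$. For even $k$ we have $\hat u(0)=p_1p_3\cdots p_{k-1}-p_2p_4\cdots p_k$. Hence $\hat u(0)^2=N(\rho+\rho^{-1}-2)$ with $\rho\in[\frac12,1]$, and this is at most $N/2$. In both cases the origin contributes at most $N$ to $D(u)$.

Altogether $D(u)\le2\Delta^2N^2/p^3+N$. By (4) we have $H(s)\le2D(u)+8N$, and so

$$
H(s)\le\frac{4\Delta^2N^2}{p^3}+10N. \tag{11}
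$$

The constants do not depend on $k$.

Maynard [13] proved that for every $k$ there is a number $\Delta_k$ such that infinitely many intervals of length $\Delta_k$ contain $k$ primes. Since $p\ge N^{1/k}/2$, the corresponding products satisfy

$$
E(N)\le32\,\Delta_k^2\,N^{2-3/k}+10N \tag{12}
$$

as soon as $p\geq\Delta_k$.

### 3.3 Three-prime sequences

For $k=3$ there are four tilings, and

$$
u=\chi_1(x_1)\chi_2(x_2)\chi_3(x_3)+\delta(x_1)\chi_2(x_2)+\delta(x_2)\chi_3(x_3)+\delta(x_3)\chi_1(x_1).
$$

Since $N\le4p^3$, the bound (11) gives

$$
N-1\le E(N)\le H(s)\le(16\Delta^2+10)N. \tag{13}
$$

By [14], $\Delta\le398130$ holds for infinitely many triples of primes. On these lengths $E(N)$ has exact order $N$. Multiplying $s$ by the sequence $(+,+,+,-)$ multiplies the energy by $16$, so $E(4N)=O(N)$ as well.

The energy can also be found exactly. The dimer $(m,m+1)$ belongs to $p_{m+1}(p_{m+2}-1)$ frequencies, and on these $\rho_t=p_m/p_{m+1}$. This determines $H(u)=D(u)-1$. When we square (3) and sum over $g$, the mixed term vanishes, because

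$$
\sum_gC_g(u)u(g)=\frac1N\sum_\xi|\hat u(\xi)|^2\hat u(\xi)=N\sum_t\rho_t\,u_t(0)=0.
$$

Each $u_t$ is even or odd. So $u(g)+u(-g)$ equals $\pm2$ on the supports of the even ones and $0$ elsewhere. Writing $[\cdot]$ for $1$ if the condition holds and $0$ if not, we obtain

$$
\begin{aligned}
H(s)={}&N-1+N\sum_{m=1}^3\frac{(p_{m+2}-1)(p_{m+1}-p_m)^2}{p_{m+1}}\\
&+4\,[N\equiv1\bmod4]\,\phi(N)+4\sum_{m=1}^3[p_{m+2}\equiv1\bmod4]\,p_m(p_{m+2}-1),
\end{aligned} \tag{14}
$$

where $\phi$ is Euler's function. For $N=11\cdot13\cdot17$ this gives $H=134270$. The best product of Legendre and two-prime sequences of that length has $H=630414$.

## 4 Optimal Jacobi sequences

Let $J(N)$ be the least energy of a Jacobi sequence of length $N$, so that $E(N)\le J(N)$. Our upper bounds use signs that are random, as in [10], and subject to a symmetry, as in [9]. The symmetry acts in the same way as for the Legendre sequence with $p\equiv3\bmod4$. If a real function $h$ has the parity opposite to that of $\psi$, then one of $\hat\psi,\hat h$ is real and the other is imaginary, so

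$$
|\hat\psi+\hat h|^2=|\hat\psi|^2+|\hat h|^2. \tag{15}
$$

### 4.1 An isolated smallest prime

We first show that the gain in (11) requires other primes of size comparable to $p$. Put $\sigma=\sum_{m>1}1/p_m$.

If $x_2,\dots,x_k$ are all non-zero, the line in direction $1$ carries $\pm\chi_1$ and one free sign. On such a line $|L_1s|=1/p$. The other lines form a fraction at most $\sigma$. Hence $\|L_1s\|^2\le p^{-2}+\sigma$, and (6) gives

$$
J(N)\ge\frac{N^2}p\Big(1-\frac1p-p\sigma\Big)^2 \tag{16}
$$

whenever the bracket is positive.

For an upper bound, let $z=1-\phi(N)/N\le1/p+\sigma$ be the fraction of zeros of $\psi$. Fill the zeros other than the origin by a function $h$ of parity opposite to $\psi$, with an independent uniform sign for each pair $\{x,-x\}$. Each $\hat h(\xi)$ is a sum of random signs with total variance at most $2zN$. Therefore $\mathbb E|\hat h(\xi)|^4\le12z^2N^2$.

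By (15), $|\hat\psi+\hat h|^2-N$ equals $|\hat h|^2-N$ at the $zN$ zeros of $\hat\psi$, and $|\hat h|^2$ elsewhere. So $\mathbb E\,D(\psi+h)\le(z+12z^2)N^2$. With (4) and (16) we conclude that

$$
J(N)\sim N^2/p\qquad\text{as } p\to\infty,\ p\sigma\to0. \tag{17}
$$

For $p\equiv1\bmod4$, the product of Legendre sequences has asymptotically five times this energy.

### 4.2 The case $N=pq$

Let $p<q$ be any odd primes and $\Delta=q-p$. Define

$$
M=p\Delta^2+[p\equiv q\bmod4]\;q\min(\Delta,p)^2 .
$$

We will prove that

$$
\sqrt{J(pq)}=\sqrt M+O(q). \tag{18}
$$

**Lower bound.** Take any Jacobi sequence and replace its value at the origin by zero. The result has the form

$$
u(x,y)=\psi(x,y)+a(x)\delta(y)+\delta(x)b(y),\qquad(x,y)\in\mathbb Z_p\times\mathbb Z_q,
$$

where $a(0)=b(0)=0$ and all other values of $a$ and $b$ are $\pm1$. Its transform is

$$
\hat u(\xi,\eta)=\gamma\sqrt N\chi_1(\xi)\chi_2(\eta)+\hat a(\xi)+\hat b(\eta).
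$$

Put $A=\hat a(0)$, $B=\hat b(0)$, $\alpha=|B|/q$, $\tau=\sqrt{1-1/p}$ and $d=|\hat u|^2-N$. Let $d_1^2,d_2^2,d_3^2$ be the contributions to $D(u)$ of the three sets of frequencies considered below. Note that $\sum_\xi\hat a(\xi)=\sum_\eta\hat b(\eta)=0$ and $|A|\le p-1$.

*(i) $\xi=0$, $\eta\ne0$.* We have $\sum_\eta|A+\hat b(\eta)|^2=qA^2+q(q-1)$. The mean of $|\hat u|^2$ on this set is therefore at most $p^2+q$, and the mean of $-d$ is at least $p\Delta-q$. By Cauchy–Schwarz,

$$
d_1\ge\tau\sqrt p\,\Delta-q. \tag{19}
$$

*(ii) $\xi\ne0$, $\eta=0$.* In the same way, the mean of $|\hat u|^2$ on this set is

$$
B^2+p-\frac{2AB+A^2}{p-1}=\alpha^2q^2+O(q).
$$

It follows that

$$
d_2\ge\tau\sqrt q\,|\alpha^2q-p|-O(q). \tag{20}
$$

*(iii) $\xi\ne0$, $\eta\ne0$.* We use this set only for $p\equiv q\bmod4$. Then $\gamma=\pm1$ and

$$
d=2\gamma\sqrt N\chi_1(\xi)\chi_2(\eta)\operatorname{Re}\big(\hat a(\xi)+\hat b(\eta)\big)+|\hat a(\xi)+\hat b(\eta)|^2 .
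$$

Multiply by $\chi_1(\xi)$ and average over $\xi\ne0$. The term $|\hat b(\eta)|^2$ drops out. The average of $\hat a$ has modulus at most $1$, and the average of $|\hat a|^2$ is at most $p$. So the result is

$$
2\gamma\sqrt N\chi_2(\eta)\operatorname{Re}\hat b(\eta)+R(\eta),\qquad |R(\eta)|\le2\sqrt N+p+2\sqrt p\,|\hat b(\eta)|.
$$

In particular $\sum_{\eta\ne0}R(\eta)^2=O(pq^2)$.

Now $\operatorname{Re}\hat b$ is the transform of the even part of $b$, which takes values in $\{0,\pm1\}$ and has sum $B$. Hence

$$
\sum_{\eta\ne0}(\operatorname{Re}\hat b(\eta))^2\ge q|B|-B^2=q^2\alpha(1-\alpha).
$$

Cauchy–Schwarz in $\xi$ and the triangle inequality in $\eta$ give

$$
d_3\ge2\tau q\sqrt{p\,\alpha(1-\alpha)}-O(q). \tag{21}
$$

With $\lambda=q/p$, the squares of the main terms in (20) and (21) add up to $\tau^2qp^2\,\Phi(\alpha)$, where

$$
\Phi(\alpha)=(\lambda\alpha^2-1)^2+4\lambda\alpha(1-\alpha)=1+\lambda\alpha(4-6\alpha+\lambda\alpha^3).
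$$

We have $4-6\alpha+2\alpha^3=2(1-\alpha)^2(2+\alpha)\ge0$. For $\lambda\ge2$ this shows that $\Phi\ge1$. For $\lambda\le2$ it shows that

$$
\Phi-(\lambda-1)^2=\lambda\big(2+4\alpha-6\alpha^2-\lambda(1-\alpha^4)\big)\ge\lambda\alpha(4-6\alpha+2\alpha^3)\ge0 .
$$

Thus $qp^2\Phi\ge q\min(\Delta,p)^2$.

For both residue cases we now have $\sqrt{D(u)}\ge\tau\sqrt M-O(q)$. Since $1-\tau\le1/p$ and $M\le2pq^2$, we may replace $\tau$ by $1$. The lower bound in (18) follows from (4).

**Upper bound.** Suppose first that $p\equiv q\bmod4$ and $q\le2p$. For the two-prime sequence, (9) and the estimate at the origin in section 3.2 give $D(u)\le(p+q)\Delta^2+N=M+N$. By (4) this suffices.

In the other cases we take

$$
s(x,y)=\psi(x,y)+\delta(y)+\delta(x)b(y),\qquad b(0)=0,
$$

with independent random signs $b(1),\dots,b(\frac{q-1}2)$, chosen as follows.

- If $p\not\equiv q\bmod4$, then $b$ is even and each sign has mean $-\sqrt N/(q-1)$. This is possible because $N<(q-1)^2$.
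- If $p\equiv q\bmod4$ and $q>2p$, then $b$ is odd and each sign has mean $0$.

The parity of $b$ is opposite to that of $\psi$. The mean $B_0$ of $B=\hat b(0)$ is $-\sqrt N$ in the first case and $0$ in the second. For $\eta\ne0$ we have $|\mathbb E\,\hat b(\eta)|\le1$.

Each $\hat b(\eta)$ is a sum of fewer than $q$ independent bounded terms, so its fourth central moment is $O(q^2)$. Below, $O_2(X)$ denotes a random variable with root mean square $O(X)$. From $\hat s=\hat\psi+p\,\delta(\xi)+\hat b(\eta)$ and (15) we get

$$
|\hat s|^2-N=
\begin{cases}
O_2(q)&\xi\ne0,\ \eta\ne0,\\
-p\Delta+O_2(p\sqrt q+q)&\xi=0,\ \eta\ne0,\\
B_0^2-N+O_2(q\sqrt p)&\xi\ne0,\ \eta=0,\\
O_2(N)&\xi=\eta=0.
\end{cases}
$$

These four sets have at most $N$, $q$, $p$ and $1$ elements. In (2) the main terms alone contribute at most $M$, and the error terms alone contribute $O(q^2)$ in expectation. By the triangle inequality, $\sqrt{\mathbb E\,H(s)}\le\sqrt M+O(q)$. This completes the proof of (18).

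Since $q/\sqrt M\le\sqrt p/\Delta+1/\sqrt p$, we obtain

$$
J(pq)\sim M\qquad\text{as } p\to\infty,\ \Delta/\sqrt p\to\infty .
$$

In this range the energy of the two-prime sequence is asymptotic to $(p+q)\Delta^2$, by the exact formula in [2]. It is therefore asymptotically optimal among Jacobi sequences if $p\equiv q\bmod4$ and $q\le2p$. If $p\not\equiv q\bmod4$, the new sequences lower the energy by the factor $1+q/p>2$.

### 4.3 The case of three primes

Let $k=3$ and $\Delta=p_3-p_1\le p$. We show that every Jacobi sequence $s$ satisfies

$$
H(s)\ge c\,\Delta^2N \tag{22}
$$

with an absolute constant $c>0$. So the dependence on $\Delta$ in (13) cannot be improved within this class.

Define $\kappa>0$ by $H(s)=\kappa^2N^2/p^3$. Since $N\ge p^3$, it suffices to prove $\Delta=O(\kappa)$. From $H(s)\ge N-1$ and $N\le4p^3$ we get $\kappa^2\ge1/5$, so absolute constants are $O(\kappa)$.

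Throughout, $\{i,j,l\}=\{1,2,3\}$. By (6),

$$
\|L_is\|^2=\frac1{p_i}+O(\kappa/p^2),\qquad\|L_iL_ls\|^2=O(\kappa/p^2). \tag{23}
$$

Let $f_j$ be the restriction of $s$ to the plane $x_j=0$, and let $c_j$ be its mean. Norms of functions on this plane refer to the mean over the plane. Put

$$
w_{ji}=\|L_if_j-c_j\|^2,\qquad\theta_j=1-w_{ji}-w_{jl}.
$$

The functions $L_if_j-c_j$ and $L_lf_j-c_j$ are orthogonal projections of $f_j$ onto mutually orthogonal spaces, so $\theta_j\ge0$. On the plane $x_j=0$ we have $L_iL_ls=c_j$. Hence $c_j^2/p_j\le\|L_iL_ls\|^2$, and $c_j^2=O(\kappa/p)$.

We now compute $\|L_is\|^2$ directly. If $x_j$ and $x_l$ are both non-zero, then $|L_is|=1/p_i$. The lines with $x_j=0$ contribute $(c_j^2+w_{ji})/p_j$, and likewise for $x_l=0$. The single line counted twice contributes at most $1/p^2$. Comparison with (23) gives

$$
\frac1{p_i}=\frac{w_{ji}}{p_j}+\frac{w_{li}}{p_l}+O(\kappa/p^2). \tag{24}
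$$

Summing over $i$ yields $\sum_j\theta_j/p_j=O(\kappa/p^2)$. Thus $\theta_j=O(\kappa/p)$ for each $j$.

So $f_j$ is close to a sum of two functions of one variable each. Being binary, it must then be close to one of them. This is a two-variable form of the Friedgut–Kalai–Naor theorem [15], and we give a direct proof.

Write $f_j=F+F'+R$, with $F=L_if_j-c_j$ and $F'=L_lf_j-c_j$. Then $\|R\|^2=\theta_j$. The functions $F$ and $F'$ depend on different variables, have mean zero, and are bounded by $2$. Multiply the identity

$$
1=f_j^2=(F+F')^2+R\,(f_j+F+F')
$$

by $FF'$ and take the mean. The left side gives $0$. The first term on the right gives $2w_{ji}w_{jl}$. The second gives at most $5\sqrt{\theta_jw_{ji}w_{jl}}$ in modulus. Therefore $w_{ji}w_{jl}\le\frac{25}4\theta_j$.

If $\theta_j\le\frac12$, the larger of $w_{ji}$ and $w_{jl}$ is at least $\frac14$, so the smaller is at most $25\theta_j$. For $\theta_j>\frac12$ this last bound is trivial.

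Hence for each $j$ there is an index $\pi(j)\ne j$ with $w_{j\pi(j)}=1-O(\kappa/p)$, while the other weight is $O(\kappa/p)$. Equation (24) becomes

$$
\frac1{p_i}=\sum_{j:\,\pi(j)=i}\frac1{p_j}+O(\kappa/p^2).
$$

If $\pi$ is not onto, one of these sums is empty. Then $p=O(\kappa)$, and so $\Delta=O(\kappa)$.

If $\pi$ is onto, it is a cycle of length three, as in our construction. Then $\pi(1)=3$ or $\pi(3)=1$, and

$$
\frac\Delta{2p^2}\le\frac1{p_1}-\frac1{p_3}=O(\kappa/p^2).
$$

Again $\Delta=O(\kappa)$, which proves (22).

## 5 Summary and open problems

We list what has been proved. In each statement $N$ is odd and squarefree, and $p$ is its smallest prime factor.

**Fact 1.** *If $N$ has $k\ge2$ prime factors, all in $[p,p+\Delta]$ with $\Delta\le p$, then the multi-prime sequence has energy at most $4\Delta^2N^2/p^3+10N$. For every $k\ge3$ there are infinitely many products of $k$ primes with $E(N)=O(N^{2-3/k})$, the constant depending on $k$.*

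This is (11) and (12).

**Fact 2.** *If $N=pqr$ with $p<q<r\le2p$, then*

$$
c\,(r-p)^2N\le J(N)\le\big(16(r-p)^2+10\big)N
$$

*with an absolute constant $c>0$. On the infinite set of such lengths with $r-p\le398130$, the ground state energy has exact order $N$.*

This combines (13) and (22).

**Fact 3.** *For all odd primes $p<q$,*

$$
\sqrt{J(pq)}=\sqrt{p(q-p)^2+[p\equiv q\bmod4]\;q\min(q-p,p)^2}+O(q).
$$

This is (18).

**Fact 4.** *For composite $N$, we have $J(N)\sim N^2/p$ as $p\to\infty$ and $\sum_{m>1}p/p_m\to0$.*

This is (17).

For bounded gaps, the three-prime sequences are within a constant factor of the ground state energy. We do not claim that they are ground states. The lower bounds of section 4 apply only to Jacobi sequences, so they do not contradict the conjecture $E(N)=O(N)$. They show that a proof of it must use other sequences for most products of two primes.

Two questions remain. The first is the order of $J(N)$ for four or more primes of comparable size. A hyperplane can then be divided among several directions, and the argument of section 4.3 no longer applies. The second is whether $E(N)=O(N^{2-\epsilon})$ holds for all $N$ with a fixed $\epsilon>0$. Our methods give no such bound even for $N=3q$ with $q$ prime.
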